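\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Ab}{\mathbb A}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mh}{\widehat M}
\newcommand{\Xh}{\widehat X}
\newcommand{\inv}{^{-1}}
\newcommand{\F}{\mathrm F}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Centr}{Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}

\title[Finiteness properties of automorphism groups]{Finiteness properties of automorphism groups of accessible groups}
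\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an accessible group with infinitely many ends. For every $n\le\infty$ we give a necessary and sufficient condition, in terms of the one-ended vertex groups of $G$, for $\Out(G)$ or $\Aut(G)$ to be of type $\F_n$, and likewise of type $\FP_n$. For $n=2$ this replaces Carette's sufficient condition for finite presentability by a characterization. Necessity is proved by coarsely retracting $\Out(G)$ onto the stabilizer of a reduced Stallings--Dunwoody decomposition. We deduce a sharp form of Fouxe-Rabinovitch's theorem on free products, and that the automorphism group of every hyperbolic group is of type $\F_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

This article determines when the automorphism group of an accessible group is finitely presented, and when it has higher finiteness properties. By a \emph{decomposition} of a group $G$ we mean a description of $G$ as the fundamental group of a finite reduced graph of groups $\Ab$ in which every edge group is finite and every vertex group is either finite or finitely generated and one-ended. The groups having a decomposition are the \emph{accessible} groups, and they include all finitely presented groups \cite{Dunwoody}. Throughout, $\Pc$ stands for one of the properties $\F_n$ or $\FP_n$, with $1\le n\le\infty$. Thus $\F_1$ is finite generation and $\F_2$ is finite presentability.

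Our starting point is a theorem of Carette \cite[Theorem 1.1]{Carette}, which extends work of Fouxe-Rabinovitch \cite{FR} and Gilbert \cite{Gilbert} on free products. For a vertex $v$ of the Bass--Serre tree $T_A$, let $\Hc_v$ be the family of edge stabilizers lying in $G_v$, and let $\Out_{\Hc_v}(G_v)$ be the group of outer automorphisms fixing the conjugacy class of each of them. Carette proves that $\Out(G)$ is finitely presented under two hypotheses: each normalizer $\Norm_{G_v}(E)$ with $E\in\Hc_v$ is finitely presented and has finitely generated center, and each $\Out_{\Hc_v}(G_v)$ is finitely presented.

Higher finiteness properties have been obtained from actions on spaces of trees. This was done by Krsti\'c and Vogtmann \cite{KV} for virtually free groups, and by Guirardel and Levitt for free products and torsion-free hyperbolic groups \cite{GLouter} and for toral relatively hyperbolic groups \cite{GLMcCool}. All of these results give sufficient conditions. We know of no earlier characterization, even for finite presentability in the case of free products.

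Our criterion involves groups introduced by Levitt \cite[Section 4]{Levitt}. Let $V$ be the group at a vertex $v$ of $\Ab$, and let $E_1,\dots,E_m\le V$ be the incident edge groups, one for each oriented edge starting at $v$. Then $\Mh_v(\Ab)$ is the group of tuples $(\alpha;a_1,\dots,a_m)\in\Aut(V)\times V^m$ such that $\alpha$ agrees on $E_i$ with conjugation by $a_i$, and $M_v(\Ab)$ is its quotient by the natural copy of $V$; see Subsection~\ref{subsec:rel}. If the edge groups are trivial, then $M_v(\Ab)\cong V^{m-1}\rtimes\Aut(V)$.

\begin{theorem}\label{thm:main}
Let $G$ be an accessible group with infinitely many ends.
\begin{enumerate}
\item $\Out(G)$ has $\Pc$ if and only if $M_v(\Ab)$ has $\Pc$ for every decomposition $\Ab$ of $G$ and every vertex $v$ of $\Ab$ with one-ended group.
\item $\Aut(G)$ has $\Pc$ if and only if $\Mh_v(\Ab)$ has $\Pc$ for all such $\Ab$ and $v$.
\end{enumerate}
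\end{theorem}

No hypothesis is made on normalizers or centers. All decompositions arise from a given one by sliding edges, and only finitely many groups have to be tested (Subsection~\ref{subsec:W}). Testing a single decomposition is not enough (Example~\ref{ex:one}).

The ``if'' direction is obtained from the contractible complex of Guirardel--Levitt \cite{GLdef} and Clay \cite{Clay}, following the strategy of \cite{GLouter}. The main new point is the converse. Finiteness properties do not in general pass from a group to its cell stabilizers, and here they do so for the following reason.

\begin{theorem}\label{thm:retract}
Let $\Ab$ be a decomposition of a group $G$ with infinitely many ends. If $\Out(G)$ is finitely generated, then the stabilizer of $T_A$ in $\Out(G)$ is finitely generated, undistorted, and a quasi-retract of $\Out(G)$.
\end{theorem}

The closest earlier result is that of Handel and Mosher \cite[Theorem 7]{HM}: the stabilizer of a free splitting of a free group is a Lipschitz retract of its outer automorphism group. Like theirs, our retraction is an analogue of subsurface projection \cite{MM}. Finiteness properties pass to quasi-retracts by a theorem of Alonso \cite{Alonso}, which was used for a similar purpose in \cite{SWZ}.

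Theorem~\ref{thm:main} gives Carette's theorem in all degrees, with a weaker condition on centers and a partial converse.

\begin{corollary}\label{cor:norm}
Let $\Ab$ be a decomposition of a group $G$ with infinitely many ends. Assume that every vertex group has finitely generated center.
\begin{enumerate}
\item If $\Out_{\Hc_v}(G_v)$ and $\Norm_{G_v}(E)$ have $\Pc$ for every vertex $v$ of $T_A$ and every $E\in\Hc_v$, then $\Out(G)$ has $\Pc$.
\item If every $\Out_{\Hc_v}(G_v)$ is finite and $\Out(G)$ has $\Pc$, then all these normalizers have $\Pc$.
\end{enumerate}
\end{corollary}

For free products the criterion takes a closed form, and accessibility is not needed. Below, $\Aut(G_i)$ acts diagonally on powers of $G_i$.

\begin{theorem}\label{thm:free}
Let $G=G_1*\dots*G_p*F_k$ with $p+k\ge2$, where $F_k$ is free of rank $k$ and each $G_i$ is finitely generated, nontrivial, freely indecomposable and not infinite cyclic. Put $d=p+2k-1$.
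\begin{enumerate}
\item $\Out(G)$ has $\Pc$ if and only if every $G_i^{d-1}\rtimes\Aut(G_i)$ has $\Pc$.
\item $\Aut(G)$ has $\Pc$ if and only if every $G_i^{d}\rtimes\Aut(G_i)$ has $\Pc$.
\item $\Aut(G)$ is finitely presented if and only if every holomorph $G_i\rtimes\Aut(G_i)$ is finitely presented.
\end{enumerate}
\end{theorem}

In particular the hypotheses of Fouxe-Rabinovitch and of Carette are not necessary. Example~\ref{ex:infty} gives accessible free products $G$ which are not finitely presented, although $\Aut(G)$ and $\Out(G)$ are of type $\F_\infty$.

Section~\ref{sec:prelim} fixes notation and collects background. Section~\ref{sec:structure} describes the action on a complex of trees and constructs the retraction; its outcome is Proposition~\ref{prop:main}. We prove Theorems~\ref{thm:main} and~\ref{thm:retract} and Corollary~\ref{cor:norm} in Section~\ref{sec:finiteness}, and Theorem~\ref{thm:free} in Section~\ref{sec:free}. In Section~\ref{sec:hyp} we show that $\Aut(\Gamma)$ and $\Out(\Gamma)$ are of type $\F_\infty$ for every hyperbolic group $\Gamma$, with or without torsion.

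\section{Preliminaries}\label{sec:prelim}

The symbols $\Centr(G)$, $\Centr_G(H)$ and $\Norm_G(H)$ stand for center, centralizer and normalizer, and $i_g$ is the automorphism $x\mapsto gxg\inv$. A \emph{virtual isomorphism} is a homomorphism with finite kernel whose image has finite index.

\subsection{Graphs of groups}
We use Bass--Serre theory as in \cite{Serre}. An oriented edge $e$ has origin $o(e)$ and reverse $\bar e$. Our $G$-trees are minimal and without inversions, and $G_x$ is the stabilizer of a vertex or edge $x$. A subgroup is \emph{elliptic} when it fixes a vertex. A $G$-tree, or its quotient graph of groups, is \emph{reduced} if $G_e=G_{o(e)}$ happens only when the two endpoints of $e$ are in the same orbit.

\begin{lemma}\label{lem:basic}
Let $T$ be a $G$-tree with finite edge stabilizers, and let $v$ be a vertex with infinite stabilizer $V$. Then $v$ is the only vertex fixed by $V$, and $V$ is a self-normalizing maximal elliptic subgroup. If $T$ is reduced and $w$ is adjacent to $v$, then $G_w\not\le V$.
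\end{lemma}
\begin{proof}
A group fixing two vertices fixes an edge and is finite, which gives the first assertion. If $G_w\le V$, then $G_w$ is the stabilizer of the edge joining $w$ to $v$. As $T$ is reduced, $w$ is then in the orbit of $v$. This is impossible because $G_w$ is finite.
\end{proof}

\subsection{Finiteness properties}
We use the following standard facts; see \cite{Bieri,Geoghegan} for the first two and \cite{Brown} for the third.
\begin{itemize}
\item[(P1)] The source of a virtual isomorphism has $\Pc$ if and only if its target does.
\item[(P2)] Let $N$ be normal in $\Gamma$. If $N$ and $\Gamma/N$ have $\Pc$, so does $\Gamma$. If $N$ is of type $\F_\infty$ and $\Gamma$ has $\Pc$, so does $\Gamma/N$.
\item[(P3)] If $\Gamma$ acts on a contractible simplicial complex with finitely many orbits of simplices, and every simplex stabilizer has $\Pc$, then $\Gamma$ has $\Pc$.
\end{itemize}
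A finitely generated group $M$ is a \emph{quasi-retract} of a finitely generated group $\Gamma$ if there are maps $s:M\to\Gamma$ and $r:\Gamma\to M$, Lipschitz for word metrics, such that $rs$ is at bounded distance from the identity. In that case, if $\Gamma$ has $\Pc$ then so does $M$ \cite[Theorem 8]{Alonso}. In particular $\Pc$ passes to retracts. We need a formulation which does not presuppose finite generation.

\begin{definition}
A homomorphism $s:M\to\Gamma$ is \emph{coarsely split} if there is a map $r:\Gamma\to M$ such that $\{r(s(\mu))\mu\inv\mid\mu\in M\}$ is finite and, for each $\psi\in\Gamma$, the set $\{r(\psi\varphi)r(\varphi)\inv\mid\varphi\in\Gamma\}$ is finite.
\end{definition}

\begin{lemma}\label{lem:split}
Let $s:M\to\Gamma$ be coarsely split. If $\Gamma$ is finitely generated, then $M$ is finitely generated and a quasi-retract of $\Gamma$, and $s$ is a quasi-isometric embedding. Hence if $\Gamma$ has $\Pc$, so does $M$.
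\end{lemma}
\begin{proof}
Let $S$ be a finite symmetric generating set of $\Gamma$. Let $S'$ be the finite set consisting of $r(1)$, the elements $r(s(\mu))\mu\inv$, and the elements $r(\psi\varphi)r(\varphi)\inv$ with $\psi\in S$. By induction on word length, $\langle S'\rangle$ contains $r(\Gamma)$. It therefore contains every $\mu\in M$. For the right-invariant word metrics given by $S$ and $S'$, the map $r$ is $1$-Lipschitz and $rs$ moves points by at most $1$. The homomorphism $s$ is Lipschitz as well, and the assertions follow.
\end{proof}

\subsection{Relative automorphism groups}\label{subsec:rel}
Let $V$ be a group, $\Ec=(E_1,\dots,E_m)$ a list of finite subgroups in which repetitions are allowed, and $B$ a subgroup of $\Out(V)$. Let $\Mh_B(V,\Ec)$ be the set of tuples $(\alpha;a_1,\dots,a_m)$, abbreviated $(\alpha;a_i)$, where $\alpha\in\Aut(V)$ has outer class in $B$, $a_i\in V$, and $\alpha|_{E_i}=i_{a_i}|_{E_i}$. It is a group under
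\[(\alpha;a_i)(\beta;b_i)=(\alpha\beta;\alpha(b_i)a_i).\]
For $m\ge1$ we identify $V$ with the normal subgroup of tuples $(i_g;g,\dots,g)$, and put $M_B(V,\Ec)=\Mh_B(V,\Ec)/V$. Replacing $E_i$ by $gE_ig\inv$ gives isomorphic groups, via $a_i\mapsto\alpha(g)a_ig\inv$.

We omit $B$ when $B=\Out(V)$. This is the case considered by Levitt, and there is an exact sequence \cite[Lemma 4.1]{Levitt}
\begin{equation}\label{eq:seq}
1\to\Big(\prod_{i=1}^m\Centr_V(E_i)\Big)/\Centr(V)\to M(V,\Ec)\to\Out^*(V,\Ec)\to1.
\end{equation}
Here $\Centr(V)$ is embedded diagonally, and $\Out^*(V,\Ec)$ consists of the outer automorphisms that act on each $E_i$ as a conjugation.

\begin{lemma}\label{lem:lists}
\begin{enumerate}
\item Let $(\Ec,1)$ be the list $\Ec$ followed by the trivial group. The map $(\alpha;a_1,\dots,a_m)\mapsto(\alpha;a_1,\dots,a_m,1)$ induces an isomorphism $\Mh_B(V,\Ec)\to M_B(V,(\Ec,1))$.
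\item If $m\ge1$, then $M_B(V,\Ec)$ is a retract of $\Mh_B(V,\Ec)$.
\item Let $m\ge1$, and let $\Ec'$ be obtained from $\Ec$ by appending subgroups of conjugates of the $E_i$. Then $M_B(V,\Ec)$ is a retract of $M_B(V,\Ec')$, and likewise for $\Mh_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The tuples with last entry $1$ form a complement to $V$. This gives (1) and (2). For (3) we may assume that each appended group lies in some $E_i$. Forgetting the new entries is a homomorphism, and copying the corresponding $a_i$ into each new entry is a homomorphic section. Both maps are the identity on $V$.
\end{proof}

\section{The structure of $\Out_\Bc(G)$}\label{sec:structure}

In this section we work with a triple $(\Ab,G,\Bc)$ of the following kind. The graph of groups $\Ab$ is finite and reduced, with finite edge groups and finitely generated vertex groups, and $G=\pi_1(\Ab)$. The vertex groups may have any number of ends, but $T_A$ is neither a point nor a line. The infinite vertex groups of $\Ab$ are denoted by $V_1,\dots,V_l$, and $\Bc$ is a choice of subgroups $B_j\le\Out(V_j)$.

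Let $\Aut_\Bc(G)$ be the group of automorphisms $\varphi$ such that, for each $j$, some $i_g\varphi$ preserves $V_j$ and induces an element of $B_j$. By Lemma~\ref{lem:basic} this element does not depend on $g$. Let $\Out_\Bc(G)$ be the image in $\Out(G)$. A subgroup is elliptic in $T_A$ exactly when it is finite or conjugate into some $V_j$, so $\Aut_\Bc(G)$ preserves the family of elliptic subgroups.

\subsection{The complex $W$}\label{subsec:W}
Consider the $G$-trees without subdivision vertices that have the same elliptic subgroups as $T_A$, up to equivariant isomorphism. Order them by putting $T'\le T$ when $T'$ is obtained by collapsing orbits of edges of $T$. An edge of $T$ \emph{survives} if it is not collapsed in some reduced tree $T'\le T$. Let $W$ be the poset of those trees all of whose edges survive. It contains the reduced trees. We also write $W$ for its geometric realization. The group $\Out_\Bc(G)$ acts on $W$ by twisting the actions.

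A minimal tree with a fixed end and finite edge stabilizers is a line, so $T_A$ is irreducible. Its deformation space is non-ascending in the sense of \cite{GLdef} because the edge groups are finite. The following results therefore apply.

\begin{theorem}[{\cite[Sections 6 and 7]{GLdef}, \cite[Sections 1.2 and 1.4]{Clay}}]\label{thm:W}
The complex $W$ is contractible, and the number of edges of $T/G$ is bounded for $T\in W$. Any two reduced trees in $W$ are related by slide moves and have the same edge stabilizers.
\end{theorem}

Since a surviving edge keeps its stabilizer in a reduced tree, every edge stabilizer of a tree $T\in W$ is an edge stabilizer of $T_A$. In particular it is finite. By Lemma~\ref{lem:basic}, the infinite vertex stabilizers of $T$ are the conjugates of the $V_j$.

For hyperbolic groups, cocompactness as in the next lemma is used in \cite{DG}.

\begin{lemma}\label{lem:cocompact}
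The group $\Out_\Bc(G)$ has finitely many orbits of simplices in $W$.
\end{lemma}
\begin{proof}
Each tree has finitely many collapses, so it is enough to count orbits of trees. Let $T\in W$. A finite vertex stabilizer of $T$ is conjugate either into a finite vertex group of $\Ab$ or into some $V_j$. In the second case it fixes two vertices of $T$, hence an edge. So the finite vertex and edge groups of $T/G$ have order bounded independently of $T$.

An edge stabilizer of $T$ lying in $V_j$ fixes in $T_A$ both an edge and the vertex of $V_j$. It therefore fixes an edge of $T_A$ at that vertex, and so belongs to one of finitely many $V_j$-conjugacy classes.

Form the quotient graph of groups of $T$ so that its infinite vertex groups are the $V_j$ themselves. We are free to conjugate each boundary monomorphism within its vertex group. By the above and Theorem~\ref{thm:W}, we can then arrange that this graph of groups belongs to a fixed finite list. The identification of its fundamental group with $G$ is a conjugation on each $V_j$. Two trees giving the same member of the list thus differ by an automorphism of $G$ which is a conjugation on each $V_j$. Such an automorphism lies in $\Aut_\Bc(G)$.
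\end{proof}

Let $v$ be a vertex of $T\in W$. Let $\Ec$ list the stabilizers of a set of representatives for the $G_v$-orbits of edges with origin $v$. We put
\[\Mh_v(T)=\Mh_B(G_v,\Ec),\qquad M_v(T)=M_B(G_v,\Ec),\]
where $B$ is $B_j$, transported by conjugation, if $G_v$ is conjugate to $V_j$, and $B=\Out(G_v)$ if $G_v$ is finite. In the latter case both groups are finite. The next lemma explains why only reduced trees appear in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:reduce}
Let $T\in W$, let $T'\le T$ be reduced, and let $v$ be a vertex of $T$ with infinite stabilizer and with image $v'$ in $T'$. Then $M_v(T)$ is a retract of $M_{v'}(T')$, and $\Mh_v(T)$ is a retract of $\Mh_{v'}(T')$.
\end{lemma}
\begin{proof}
Put $V=G_v=G_{v'}$, and let $Y\subset T$ be the subtree collapsed to $v'$. The edges of $T'$ with origin $v'$ are the edges $f$ of $T$ leaving $Y$. Let $\delta(f)$ be the first edge of the geodesic that starts at $v$ and ends with $f$. The map $\delta$ is $V$-equivariant, and $G_f\le G_{\delta(f)}$ because $G_f\le V$. By Lemma~\ref{lem:lists}(3), it suffices to find, for each edge $e$ of $T$ with origin $v$, an edge $f$ with $\delta(f)=e$ and $G_f=G_e$.

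Choose a reduced tree $T''\le T$ in which $e$ is not collapsed. Let $w$ be the terminal vertex of $e$ in $T''$, and $H$ its stabilizer. Then $G_e\le H$, and $H\not\le V$ by Lemma~\ref{lem:basic}. The group $H$ is elliptic in $T$ and preserves the subtree collapsed to $w$, so it fixes a vertex $x$ of that subtree. We have $x\notin Y$ since $H\not\le V$. The geodesic from $v$ to $x$ starts with $e$ and is fixed by $G_e$. The edge through which it leaves $Y$ is the required $f$.
\end{proof}

\subsection{The maps $\lambda$}
Fix $T\in W$, and let $\Aut^T_\Bc(G)$ and $\Out^T_\Bc(G)$ be its stabilizers. For $\varphi\in\Aut^T_\Bc(G)$ there is an automorphism $f_\varphi$ of $T$ with $f_\varphi(gx)=\varphi(g)f_\varphi(x)$. It is unique. Indeed, an automorphism commuting with $G$ has a $G$-invariant axis or fixed set, and $T$ is minimal and not a line. So $\Aut^T_\Bc(G)$ acts on $T$, with $i_g$ acting as $g$.

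We recall the extension construction of \cite[Sections 2 and 4]{Levitt}; see also \cite{BassJiang}. Lift a maximal subtree of $T/G$ to $T$. This gives a lift $\tilde w$ of each vertex $w$ of $T/G$, whose stabilizer we call $G_w$. For each oriented edge $e$ with origin $w$, choose a lift $\tilde e$ with origin $\tilde w$, inside the lifted subtree when possible, and let $E_e$ be its stabilizer. Choose $t_e\in G$ taking the lift of $\bar e$ to the reverse of $\tilde e$, with $t_{\bar e}=t_e\inv$ and with $t_e=1$ on the maximal subtree. Write $\Mh_w$ and $M_w$ for the groups attached to $\tilde w$ and the list $(E_e)_{o(e)=w}$.

The path group $\Pi$ is generated by the groups $G_w$ and the edges $e$. Its relations say that $\bar e=e\inv$ and that, for $c\in E_{\bar e}$, the element $ece\inv$ equals $t_ect_e\inv\in E_e$. For any base vertex $u$, the map $e\mapsto t_e$ identifies the group of closed paths at $u$ with $G$. The vertices of $T$ above $w$ are then the cosets $\gamma G_w$, with $\gamma$ a path from $u$ to $w$. If $o(e)=w$, the edges above $e$ are the cosets $\gamma E_e$.

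An element $\mu=(\alpha_w;(a_e)_{o(e)=w})_w$ of $\prod_w\Mh_w$ acts on $\Pi$ by
\[\Phi_\mu(x)=\alpha_w(x)\quad(x\in G_w),\qquad\Phi_\mu(e)=a_e\,e\,a_{\bar e}\inv.\]
The relations are preserved because $\alpha_w=i_{a_e}$ on $E_e$, and the group law gives $\Phi_{\mu\nu}=\Phi_\mu\Phi_\nu$. On closed paths at $u$, the map $\Phi_\mu$ restricts to an element of $\Aut^T_\Bc(G)$, which acts on $T$ by
\begin{equation}\label{eq:action}
\gamma G_w\mapsto\Phi_\mu(\gamma)G_w,\qquad\gamma E_e\mapsto\Phi_\mu(\gamma)a_eE_e.
\end{equation}

An element $g\in G_w\le\Mh_w$ multiplies a path on the left by $g$ if the path starts at $w$, and on the right by $g\inv$ if it ends at $w$. It has no other effect. Writing $\Sigma_u$ for the stabilizer of $\tilde u$ in $\Aut^T_\Bc(G)$, we therefore get homomorphisms
\[\hat\lambda_u:\Mh_u\times\prod_{w\ne u}M_w\to\Sigma_u,\qquad\lambda:\prod_wM_w\to\Out^T_\Bc(G).\]
Moving the base vertex along a path $\gamma$ in the maximal subtree changes $\Phi_\mu$ by conjugation by $\Phi_\mu(\gamma)\gamma\inv$. So $\lambda$ does not depend on $u$.

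For $\lambda$, the next lemma is contained in \cite[Propositions 3.1 and 4.2]{Levitt}. We give a proof because we also need $\hat\lambda_u$.

\begin{lemma}\label{lem:lambda}
The maps $\hat\lambda_u$ and $\lambda$ are virtual isomorphisms.
\end{lemma}
\begin{proof}
Suppose that $\Phi_\mu$ is the identity on $G$. Then \eqref{eq:action} is the identity of $T$. If $\gamma_w$ is the path from $u$ to $w$ in the maximal subtree, we get $\Phi_\mu(\gamma_w)\in\gamma_wG_w$. After multiplying $\mu$ by elements of the groups $G_w$ with $w\ne u$, we may assume that $\Phi_\mu(\gamma_w)=\gamma_w$ for all $w$. Since $\Phi_\mu$ fixes $\gamma_wG_w\gamma_w\inv$ pointwise, $\alpha_w=\id$. By \eqref{eq:action}, each $a_e$ lies in the finite group $E_e$. So $\ker\hat\lambda_u$ is finite.

Let $\varphi\in\Sigma_u$ act trivially on $T/G$. If $f_\varphi(\tilde e)=g\tilde e$, then $i_g\inv\varphi$ defines an element of the finite group $\Out(E_e)$, which depends homomorphically on $\varphi$. The automorphisms $\varphi$ for which all these elements are trivial form a subgroup of finite index in $\Sigma_u$. For such a $\varphi$ there are $g_e\in G$ with
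\[f_\varphi(\tilde e)=g_e\tilde e,\qquad\varphi|_{E_e}=i_{g_e}|_{E_e}.\]
Once $g_e$ is chosen we may take $g_{\bar e}=\varphi(t_e)\inv g_et_e$, and we do so. Choose $g_w$ with $f_\varphi(\tilde w)=g_w\tilde w$ and $g_u=1$. Then $\alpha_w=i_{g_w}\inv\varphi|_{G_w}$ and $a_e=g_{o(e)}\inv g_e$ define an element $\mu\in\prod_w\Mh_w$, and
\[\varphi(x)=g_w\alpha_w(x)g_w\inv\quad(x\in G_w),\qquad\varphi(t_e)=g_{o(e)}\,a_et_ea_{\bar e}\inv\,g_{o(\bar e)}\inv.\]
The factors $g_w$ cancel along a closed path at $u$, so $\varphi=\hat\lambda_u(\mu)$. Thus $\hat\lambda_u$ is a virtual isomorphism.

Finally, the image of $\Sigma_u$ in $\Out^T_\Bc(G)$ is the stabilizer of $u\in T/G$, which has finite index. The inner automorphisms in $\Sigma_u$ form the group $\hat\lambda_u(G_u)$. The claim for $\lambda$ follows.
\end{proof}

\subsection{The projection to a vertex}\label{subsec:proj}
Now let $T\in W$ be reduced, and let $v$ be a vertex of $T$ with infinite stabilizer $V$. Let $L$ be the set of edges with origin $v$, and let $e_1,\dots,e_m$ represent its $V$-orbits. We take $v$ and the $e_i$ among the lifts chosen above. Let $E_i$ be the stabilizer of $e_i$, and $H_i$ the stabilizer of its terminal vertex. Write $\Mh=\Mh_B(V,(E_i))$ and $M=\Mh/V$ for the groups attached to $v$.

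We want a map $\Out_\Bc(G)\to M$. An automorphism preserving $V$ need not act on $L$. It does act on elliptic subgroups, and we use $H_i$ as a marker for $e_i$.

If $H$ is elliptic and $H\not\le V$, its fixed set is a subtree not containing $v$. Let $D(H)\in L$ be the first edge of the geodesic from $v$ to this subtree. The edge $D(H)$ is fixed by $H\cap V$, and $D(gHg\inv)=gD(H)$ for $g\in V$. Lemma~\ref{lem:basic} gives $H_i\not\le V$, so $D(H_i)=e_i$. This is where we use that $T$ is reduced.

\begin{lemma}\label{lem:finite}
Let $\psi\in\Aut_\Bc(G)$ satisfy $\psi(V)=V$. For each $x\in L$ the set
\[R_\psi(x)=\{D(\psi(H))\mid H\text{ elliptic},\ H\not\le V,\ D(H)=x\}\]
is finite, and $R_\psi(gx)=\psi(g)R_\psi(x)$ for $g\in V$.
\end{lemma}
\begin{proof}
The second assertion follows by conjugating $H$. As $\psi\inv$ sends vertex stabilizers to elliptic subgroups, there is a map $h$ from the vertex set of $T$ to itself with $h(gz)=\psi\inv(g)h(z)$. The vertex $h(v)$ is fixed by $V$, so $h(v)=v$. For an edge $y$, let $h(y)$ be the geodesic between the images of its endpoints.

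Only finitely many edges $y$ are such that $h(y)$ crosses $x$. Indeed, there are finitely many orbits of edges. For a given $y$, the path $h(gy)$ crosses $x$ only if $\psi\inv(g)$ takes one of the finitely many edges of $h(y)$ to $x$ or $\bar x$. Edge stabilizers being finite, this leaves finitely many $g$.

Suppose that $D(H)=x$, and let $\gamma$ be the geodesic from $v$ to a vertex $z$ fixed by $\psi(H)$. The vertex $h(z)$ is fixed by $H$, so $x$ separates it from $v$. Hence $h(\gamma)$ crosses $x$, and $\gamma$ contains one of the finitely many edges just described. Any edge of a geodesic issuing from $v$ determines its first edge. So there are finitely many possibilities for $D(\psi(H))$.
\end{proof}

Let $\Xh$ be the set of tuples $(\alpha;x_1,\dots,x_m)$ where $\alpha\in\Aut(V)$ has outer class in $B$ and $x_i\in L$ is fixed by $\alpha(E_i)$. The $x_i$ need not lie in distinct orbits. The group $\Mh$ acts on $\Xh$ on the right by
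\[(\alpha;x_i)\cdot(\beta;b_i)=(\alpha\beta;\alpha(b_i)x_i).\]
Hence $M$ acts on $X=\Xh/V$.

\begin{lemma}\label{lem:X}
The actions of $\Mh$ on $\Xh$ and of $M$ on $X$ have finite stabilizers and finitely many orbits.
\end{lemma}
\begin{proof}
It suffices to treat $\Xh$. If $(\beta;b_i)$ fixes $(\alpha;x_i)$, then $\beta=\id$ and $\alpha(b_i)$ lies in the finite group $G_{x_i}$.

Given $(\alpha;x_i)$, write $x_i=c_ie_{j(i)}$ with $c_i\in V$. Then $i_{c_i}\inv\alpha$ restricts to an injection $\theta_i:E_i\to E_{j(i)}$. There are finitely many possibilities for the data $(j(i),\theta_i)_i$. Suppose that $(\alpha';x_i')$, with elements $c_i'$, gives the same data. Put $\beta=\alpha\inv\alpha'$ and $b_i=\alpha\inv(c_i'c_i\inv)$. On $E_i$ we have $\alpha'=i_{c_i'c_i\inv}\alpha$, that is, $\beta=i_{b_i}$. So $(\beta;b_i)$ lies in $\Mh$, and it takes $(\alpha;x_i)$ to $(\alpha';x_i')$.
\end{proof}

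For $\varphi\in\Aut_\Bc(G)$ with $\varphi(V)=V$, put
\[\hat\pi(\varphi)=\big(\varphi|_V;D(\varphi(H_1)),\dots,D(\varphi(H_m))\big).\]
This lies in $\Xh$, because $\varphi(H_i)$ is elliptic, is not contained in $V$, and meets $V$ in $\varphi(E_i)$. Every element of $\Out_\Bc(G)$ has a representative $\varphi$ preserving $V$. As $V$ is self-normalizing, the other such representatives are the $\varphi i_g$ with $g\in V$. Since $\hat\pi(\varphi i_g)=\hat\pi(\varphi)\cdot g$, we obtain a map $\pi:\Out_\Bc(G)\to X$.

\begin{proposition}\label{prop:proj}
There is a map $r_v:\Out_\Bc(G)\to M$ with the following properties.
\begin{enumerate}
\item For each $\psi\in\Out_\Bc(G)$, the elements $r_v(\psi\varphi)r_v(\varphi)\inv$ with $\varphi\in\Out_\Bc(G)$ form a finite set.
\item The elements $r_v(\lambda(\mu))\mu_v\inv$ with $\mu\in\prod_wM_w$ form a finite set, where $\mu_v$ is the component of $\mu$ in $M$.
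\end{enumerate}
\end{proposition}
\begin{proof}
Choose representatives for the finitely many $M$-orbits in $X$, and let $F=F\inv$ be the union of their stabilizers. It is a finite set. For $\xi\in X$ choose $q(\xi)\in M$ taking the representative of the orbit of $\xi$ to $\xi$. Then
\begin{equation}\label{eq:q}
q(\xi\cdot\nu)\in F\,q(\xi)\,\nu\qquad(\xi\in X,\ \nu\in M).
\end{equation}
We set $r_v=q\pi$.

(1) Represent $\psi$ and $\varphi$ by automorphisms preserving $V$, denoted by the same letters. For $\xi=(\alpha;x_i)\in\Xh$, let $R(\xi)$ be the set of points of $\Xh$ of the form $(\psi\alpha;y_i)$ with $y_i\in R_\psi(x_i)$. By Lemma~\ref{lem:finite}, $R(\xi)$ is finite and $R(\xi\cdot\nu)=R(\xi)\cdot\nu$ for $\nu\in\Mh$. By Lemma~\ref{lem:X}, the pairs $(\xi,\xi')$ with $\xi'\in R(\xi)$ therefore fall into finitely many $\Mh$-orbits.

By definition, $\hat\pi(\psi\varphi)\in R(\hat\pi(\varphi))$. So there is a finite set of pairs $(\eta,\eta')\in X^2$, depending only on $\psi$, such that every pair $(\pi(\varphi),\pi(\psi\varphi))$ has the form $(\eta\cdot\nu,\eta'\cdot\nu)$ with $\nu\in M$. Now \eqref{eq:q} gives
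\[r_v(\psi\varphi)r_v(\varphi)\inv\in F\,q(\eta')\,q(\eta)\inv F,\]
which proves (1).

(2) Lift $\mu$ to $\prod_w\Mh_w$, and let $(\alpha;a_i)$ be the component of the lift in $\Mh$. Take the image of $v$ as base vertex, and represent $\lambda(\mu)$ by $\varphi=\Phi_\mu$. Then $\varphi|_V=\alpha$. By \eqref{eq:action}, $f_\varphi$ fixes $v$ and sends $e_i$ to $a_ie_i$. Thus $\varphi(H_i)$ is the stabilizer of the terminal vertex of $a_ie_i$, and
\[\hat\pi(\varphi)=(\alpha;a_ie_i)=\hat\pi(\id)\cdot(\alpha;a_i).\]
By \eqref{eq:q}, $r_v(\lambda(\mu))\mu_v\inv\in F\,r_v(1)$.
\end{proof}

\subsection{Conclusion}
We can now compare both automorphism groups with the groups attached to vertices.

\begin{proposition}\label{prop:main}
Let $T\in W$ be reduced. Then $\lambda:\prod_wM_w\to\Out_\Bc(G)$ is coarsely split. For each vertex $u$ of $T/G$ with infinite group, the restriction $\hat\lambda_u:\Mh_u\to\Aut_\Bc(G)$ is coarsely split.
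\end{proposition}
\begin{proof}
For the first assertion take $r=(r_w)_w$, where $r_w$ is given by Proposition~\ref{prop:proj} if $G_w$ is infinite, and is constant if $G_w$ is finite.

For the second, attach to $T/G$ at $u$ an edge with trivial group, ending at a new vertex with group $\Zb/2$. We get a reduced graph of groups with fundamental group $G'=G*\Zb/2$ and the same infinite vertex groups. This section applies to it with the same $\Bc$, and we mark the resulting objects with a prime. Extension by the identity of $\Zb/2$ gives a homomorphism $\iota:\Aut_\Bc(G)\to\Out_\Bc(G')$.

Lemma~\ref{lem:lists}(1) identifies $\Mh_u$ with $M'_u$, by giving the new edge the entry $1$. Such tuples act trivially on the new edge and the new vertex group. Hence $\lambda'=\iota\hat\lambda_u$ on $\Mh_u$. By Proposition~\ref{prop:proj}, the map $r'_u\iota:\Aut_\Bc(G)\to\Mh_u$ has the two required properties.
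\end{proof}

\section{Finiteness properties of $\Out(G)$}\label{sec:finiteness}

We prove Theorem~\ref{thm:main} in a relative form, which also covers inaccessible groups.

\begin{theorem}[Relative version of Theorem~\ref{thm:main}]\label{thm:rel}
Let $(\Ab,G,\Bc)$ be as in Section~\ref{sec:structure}. Then $\Out_\Bc(G)$ has $\Pc$ if and only if $M_v(T)$ has $\Pc$ for every reduced tree $T\in W$ and every vertex $v$ with infinite stabilizer. The same holds with $\Aut_\Bc(G)$ and $\Mh_v(T)$ in place of $\Out_\Bc(G)$ and $M_v(T)$.
\end{theorem}
\begin{proof}
In both cases the condition is necessary, by Proposition~\ref{prop:main} and Lemma~\ref{lem:split}. For $\Out_\Bc(G)$ we also use that each $M_w$ is a retract of $\prod_wM_w$.

Suppose that the condition on the groups $M_v(T)$ holds. By Lemma~\ref{lem:reduce}, $M_v(T)$ has $\Pc$ for every $T\in W$ and every vertex $v$. By Lemma~\ref{lem:lambda}, so does $\Out^T_\Bc(G)$. The stabilizer of a simplex $T_0<\dots<T_k$ of $W$ has finite index in the stabilizer of $T_k$, since $T_k$ has finitely many collapses. Theorem~\ref{thm:W}, Lemma~\ref{lem:cocompact} and (P3) now show that $\Out_\Bc(G)$ has $\Pc$.

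Suppose next that the condition on the groups $\Mh_v(T)$ holds, and let $T\in W$. By Lemmas~\ref{lem:reduce} and~\ref{lem:lists}(2), all the groups $\Mh_v(T)$ and $M_v(T)$ have $\Pc$. The group $\Aut^T_\Bc(G)$ acts on $T$ with finitely many orbits of edges. Its vertex stabilizers are conjugate to the groups $\Sigma_u$, which have $\Pc$ by Lemma~\ref{lem:lambda}. The stabilizer of an edge $e$ maps to $\Out^T_\Bc(G)$ with image of finite index and with finite kernel $\{i_g\mid g\in G_e\}$, so it has $\Pc$ too. By (P3), $\Aut^T_\Bc(G)$ has $\Pc$. We conclude by applying (P3) to the action of $\Aut_\Bc(G)$ on $W$, as before.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:retract}]
Let $\Ab$ be a decomposition of $G$. As $G$ has infinitely many ends, $T_A$ is neither a point nor a line. Take $B_j=\Out(V_j)$ for all $j$.

A finitely generated group with at most one end fixes a vertex in any action on a tree with finite edge stabilizers. So all decompositions of $G$ have the same elliptic subgroups, and their Bass--Serre trees are exactly the reduced trees in $W$. For the same reason $\Aut(G)$ permutes the conjugacy classes of the $V_j$, so $\Aut_\Bc(G)$ has finite index in $\Aut(G)$. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:rel}. Theorem~\ref{thm:retract} follows from Proposition~\ref{prop:main} and Lemmas~\ref{lem:split} and~\ref{lem:lambda}, since a virtual isomorphism of finitely generated groups is a quasi-isometry.
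\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
Let $V=G_v$ be an infinite vertex stabilizer of $T_A$. Let $T\in W$ be reduced, and let $\Ec=(E_i)$ be the list of incident edge groups at the vertex of $T$ fixed by $V$. By Theorem~\ref{thm:W}, $\Hc_v$ is also the family of edge stabilizers of $T$ lying in $V$. It contains the $E_i$, and each of its members is $V$-conjugate into some $E_i$. Therefore $\Out^*(V,\Ec)$ is a subgroup of $\Out_{\Hc_v}(V)$. It has finite index because the $E_i$ are finite. Likewise $\Centr_V(E_i)$ has finite index in $\Norm_V(E_i)$. The group $\Centr(V)$ is finitely generated abelian, hence of type $\F_\infty$.

Under the hypotheses of (1), the sequence \eqref{eq:seq} and (P2) show that $M(V,\Ec)$ has $\Pc$. So Theorem~\ref{thm:main} applies.

For (2), let $E\in\Hc_v$. We claim that $T$ can be chosen so that $E$ occurs in $\Ec$. Take a geodesic of $T_A$ which starts with an edge with stabilizer $E$ and ends at $v$. It is fixed by $E$. Let $e$ be its last edge with stabilizer exactly $E$. If $e$ ends at $v$, take $T=T_A$. Otherwise the remaining edges have stabilizers properly containing $E$, so they are not in the orbit of $e$ or $\bar e$. Slide the terminal end of $e$ along them to $v$.

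The resulting tree is reduced. Indeed, only the orbit of $e$ has moved, and $V\ne E$. Moreover $G_{o(e)}\ne E$, for otherwise $o(e)$ would be in the orbit of the former terminal vertex of $e$, whose stabilizer has more than $|E|$ elements. This proves the claim.

By Theorem~\ref{thm:main}, $M(V,\Ec)$ has $\Pc$. The quotient in \eqref{eq:seq} is finite, so the kernel has $\Pc$. By (P2), so does $\prod_i\Centr_V(E_i)$. Hence its retract $\Centr_V(E)$ has $\Pc$, and so does $\Norm_V(E)$.
\end{proof}

In our examples we use a theorem of Bieri and Strebel \cite{BS}: if a finitely presented soluble group maps onto $\Zb$, then it is an ascending HNN extension of a finitely generated subgroup of the kernel. The first example shows that one decomposition does not suffice in Theorem~\ref{thm:main}.

\begin{example}\label{ex:one}
Let $R=\mathbb F_3[t,t\inv]$ and $V=R\rtimes R^\times$, where $R^\times=\{\pm t^k\}\cong\Zb\times\Zb/2$. The group $V$ is finitely generated, soluble and not virtually cyclic, hence one-ended. It has trivial center. It maps onto $\Zb$ with infinite locally finite kernel, so it is not finitely presented.

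All involutions of $V$ are conjugate to $\sigma=-1\in R^\times$, whose centralizer is $R^\times$. So every outer automorphism has a representative preserving $R^\times$. An automorphism which is the identity on $R^\times$ restricts to an $R$-module automorphism of $R=[V,V]$, and is therefore inner. Since $\Aut(R^\times)$ is finite, so is $\Out(V)$.

Let $G=(V*_{\langle\sigma\rangle}\Zb/4)*\Zb/2$. Let $\Ab$ be the segment with vertex groups $V$, $\Zb/4$, $\Zb/2$ in this order. By \eqref{eq:seq}, $M(V,(\langle\sigma\rangle))$ is virtually cyclic, so every $M_v(\Ab)$ is of type $\F_\infty$. However, the trivial group is an edge stabilizer, and its normalizer in $V$ is $V$. By Corollary~\ref{cor:norm}(2), $\Out(G)$ is not finitely presented.
\end{example}

\section{Free products}\label{sec:free}

When edge groups are trivial, only the largest possible valence of a vertex matters.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
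If $G=\Zb/2*\Zb/2$, all groups in the statement are virtually cyclic. Otherwise, the given free product is represented by a graph of groups $\Ab$ as in Section~\ref{sec:structure}, with trivial edge groups. Take $B_j=\Out(V_j)$. By the Kurosh subgroup theorem, $\Aut(G)$ permutes the conjugacy classes of the $G_i$, so $\Aut_\Bc(G)$ has finite index. If $p=0$, then (1) and (2) are immediate from Theorem~\ref{thm:rel}, so let $p\ge1$.

A reduced tree $T\in W$ has trivial edge stabilizers. Its quotient has $p$ vertices, carrying the groups $G_i$, and first Betti number $k$. It thus has $p-1+k$ edges, and each vertex has valence at most $2(p-1+k)-(p-1)=d$. This value is attained at the vertex of $G_i$ when all loops and all other vertices are attached to it.

If $\Ec$ consists of $m$ trivial groups, the map $(\alpha;a_i)\mapsto((a_i\inv),\alpha)$ is an isomorphism $\Mh(V,\Ec)\to V^m\rtimes\Aut(V)$. By Lemma~\ref{lem:lists}(1), $M(V,\Ec)\cong V^{m-1}\rtimes\Aut(V)$. The groups obtained for $m\le d$ are retracts of those obtained for $m=d$. So (1) and (2) follow from Theorem~\ref{thm:rel}.

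For (3), let $V=G_i$ and $Q=\Aut(V)$, and note that $d\ge1$. If $V^d\rtimes Q$ is finitely presented, so is its retract $V\rtimes Q$. Conversely, suppose that $V\rtimes Q$ is finitely presented. Then so is $Q$, and so is the amalgam $(V*\dots*V)\rtimes Q$ of $d$ copies of $V\rtimes Q$ over $Q$. The kernel of the map from this amalgam onto $V^d\rtimes Q$ is normally generated by the commutators of generators of distinct copies of $V$. As $V$ is finitely generated, finitely many such commutators suffice, and $V^d\rtimes Q$ is finitely presented.
\end{proof}

\begin{example}\label{ex:infty}
Let $R=\Zb[1/6]$, $Q=R\rtimes R^\times$ and $V=R\rtimes\langle2/3\rangle\le Q$. The group $V$ is finitely generated, soluble and one-ended. Finitely generated subgroups of $R$ are cyclic, and no nonzero one is mapped into itself by $2/3$ or by $3/2$. So $V$ is not finitely presented.

The subgroup $V$ is normal in $Q$ with trivial centralizer, and we claim that $\Aut(V)=Q$. Since $1-2/3$ is a unit, $R=[V,V]$. An automorphism of $V$ acts on $R$ as multiplication by a unit, so modulo $Q$ we may assume that it is the identity on $R$. As $V/R$ acts faithfully on $R$, it then sends $(0,2/3)$ to some $(b,2/3)$. It is therefore conjugation by $3b\in R$, which proves the claim.

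Thus $V^m\rtimes\Aut(V)$ is isomorphic to the group of tuples in $Q^{m+1}$ whose entries are congruent modulo $V$. This group contains $N=R^{m+1}\rtimes\langle(6,\dots,6)\rangle$ as a normal subgroup with finitely generated abelian quotient. The group $N$ is an ascending HNN extension of $\Zb^{m+1}$, hence of type $\F_\infty$. So $V^m\rtimes\Aut(V)$ is of type $\F_\infty$ for all $m\ge0$.

Let $G=V*F_k$ with $k\ge1$. By Theorem~\ref{thm:free}, $\Aut(G)$ and $\Out(G)$ are of type $\F_\infty$. Yet $G$ retracts onto $V$, so it is not finitely presented, and the hypothesis on normalizers in \cite[Theorem 1.1]{Carette} fails.
\end{example}

\section{Hyperbolic groups}\label{sec:hyp}

For a hyperbolic group $\Gamma$, Carette \cite[Section 6]{Carette} showed that $\Aut(\Gamma)$ is finitely presented. If $\Gamma$ is torsion-free, then $\Out(\Gamma)$ virtually has a finite classifying space \cite[Theorem 6.1]{GLouter}. Corollary~\ref{cor:norm} gives higher finiteness with no assumption on torsion.

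\begin{theorem}\label{thm:hyp}
If $\Gamma$ is a hyperbolic group, then $\Out(\Gamma)$ and $\Aut(\Gamma)$ are of type $\F_\infty$.
\end{theorem}
\begin{proof}
A hyperbolic group is of type $\F_\infty$, its center is finitely generated, and the normalizers of its finite subgroups are hyperbolic. The vertex groups of a splitting over finite groups are hyperbolic too. See \cite[Chapter III.$\Gamma$]{BH} and \cite[Section 6]{Carette}.

Suppose that $\Gamma$ is one-ended. Then a finite index subgroup of $\Out(\Gamma)$ maps onto a finite product of groups, each admitting a virtual isomorphism to the mapping class group of a surface of finite type, and the kernel is finitely generated and virtually abelian. This is \cite[Theorem 5.1]{Levitt} together with the comparison of orbifold and surface mapping class groups; see \cite{DG} and the detailed account in \cite{HaMa}. Mapping class groups of surfaces, orientable or not, are of type $\F_\infty$ \cite{Ivanov}. Hence so is $\Out(\Gamma)$.

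If $\Gamma$ is finite or two-ended, then $\Out(\Gamma)$ is finite. If $\Gamma$ has infinitely many ends, choose a decomposition. Each $\Gamma_v$ has finitely many conjugacy classes of finite subgroups, so $\Out_{\Hc_v}(\Gamma_v)$ has finite index in $\Out(\Gamma_v)$. The hypotheses of Corollary~\ref{cor:norm}(1) therefore hold with $\Pc=\F_\infty$.

In all cases $\Aut(\Gamma)$ has the normal subgroup $\Gamma/\Centr(\Gamma)$ with quotient $\Out(\Gamma)$, and (P2) completes the proof.
\end{proof}

\begin{remark}
A hyperbolic group $H$ embeds in $\Out(H*\langle t\rangle)$, through the automorphisms that fix $H$ and send $t$ to $th$. So the stronger conclusion of \cite[Theorem 6.1]{GLouter} could hold for all hyperbolic groups only if they were all virtually torsion-free. By \cite{KW} this is equivalent to their all being residually finite, and a counterexample to that statement has been announced in \cite{OpenAI}. None of our proofs depends on this announcement.
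\end{remark}

\end{document}
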